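# Sawtooth functions and the existence of b-symplectic structures on open manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frejlich, Martínez Torres and Miranda proved that an orientable open manifold $M$ is $b$-symplectic if and only if $M\times\mathbb C$ is almost complex. We give an elementary proof that invokes no $h$-principle and no obstruction theory. A sawtooth function gives an explicit approximate primitive of a form $dx\wedge\beta$ outside a disjoint union of discs, and an open manifold embeds in the complement of any such union. The same argument proves their homotopy theorem for $b$-bivectors and Gromov's existence theorem for exact symplectic forms.

## 1. Introduction

Manifolds are smooth, Hausdorff, second countable and of dimension $2n\ge2$. A manifold is *open* if each component is noncompact or has nonempty boundary. A Poisson bivector $\pi$ is *$b$-symplectic* if $\wedge^n\pi$ is transverse to the zero section. The zero set $Z(\pi)$ of $\wedge^n\pi$ is its *singular locus*. As in [FMM], it may be empty, in which case $\pi$ is the inverse of a symplectic form.

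**Theorem A** ([FMM, Theorem A]). *An orientable open manifold $M$ is $b$-symplectic if and only if $M\times\mathbb C$ is almost complex.*

We also prove two supplements, so that nothing depends on allowing an empty singular locus.

**Supplement 1.** *If the conditions of Theorem A hold, then $M$ carries both an exact symplectic form and a $b$-symplectic structure with nonempty singular locus.*

**Supplement 2** ([FMM, Theorem 3.1]). *On an open manifold, orientable or not, every $b$-serious bivector $\pi_0$ is homotopic through $b$-serious bivectors to a Poisson bivector $\pi_1$. If $Z(\pi_0)\ne\emptyset$, one can arrange that $Z(\pi_1)\ne\emptyset$.*

The term *$b$-serious* is recalled in Section 4. The results of [FMM] on singular loci of closed manifolds concern a separate problem and are not treated here.

### Previous proofs

The proof of sufficiency in [FMM] begins with Cannas da Silva's existence theorem for folded symplectic forms [C]. It converts a folded form into a $b$-serious bivector using a normal form from [CGW]. It then applies the holonomic approximation theorem of Eliashberg and Mishachev [EM] near a core of $M$.

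The shortest earlier route that I know is a remark at the end of [C, §6]. An open $2n$-manifold retracts to a $(2n-1)$-complex. Comparing the homotopy groups of $SO(2n)/U(n)$ and $SO(2n+2)/U(n+1)$ then shows that $M$ is almost complex if $M\times\mathbb C$ is. Finally, Gromov's theorem [G] says that an open almost complex manifold is symplectic.

The difficulty of that route lies in Gromov's theorem. Its known proofs use flexible sheaves [G], holonomic approximation [EM], or jiggling and Haefliger structures [LM]. The required case of holonomic approximation can also be deduced from convex integration [MT].

### What is new

The contribution is the proof, chiefly Section 2, which proves the required form of Gromov's theorem from scratch. Its only analytic ingredient is the Leibniz rule
$$d(s\beta)=dx\wedge\beta+s\,d\beta ,$$
where $s$ is a small sawtooth function of $x$ with slope $1$. We do not smooth the jumps of $s$. We arrange that they lie on disjoint discs, and we discard the discs. This removes the need for jet spaces, a triangulation, a core, a wiggled skeleton, and interpolation between local solutions. In Section 3, a single reflection replaces the obstruction theory.

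We use only textbook facts: partitions of unity, collars, Whitney's embedding theorem, transversality, the transitivity of compactly supported isotopies on a connected manifold, and the fact that a vector bundle is symplectic exactly when it admits a complex structure. Supplement 1 also uses Darboux's theorem.

Several ideas have precedents. Treating one direction at a time is standard in convex integration [G], and is used for holonomic approximation in [AG]. Small functions with a prescribed derivative off a thin set occur in Alberti's Lusin theorem for gradients [Al]. Pushing unwanted sets to infinity is classical. The necessity part of Theorem A rests on a known stable isomorphism [CGW, K], and our formula for it is a coordinate-free variant of Klaasse's.

### Reduction

We may treat each component separately. A manifold with boundary and its interior embed in each other, by a collar. Both conditions in Theorem A, and the existence of an exact symplectic form, are preserved by pullback under codimension-zero embeddings. So, unless stated otherwise, **$M$ is connected, noncompact and without boundary.**

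## 2. Making a nondegenerate form exact

A *slit* is a subset of $M$ that lies in a chart and is, in that chart, a nonempty compact convex subset of a hyperplane. In particular, a point is a slit. A *slit set* is the union of a locally finite family of pairwise disjoint slits. Slit sets are closed and nowhere dense, and diffeomorphisms take slit sets to slit sets.

A 2-form is *elementary* if it equals $dx\wedge\beta$, where $x\in C^\infty(M)$, $\beta$ is a 1-form, and $dx$ has no zero on $\operatorname{supp}\beta$. The support need not be compact. Pullbacks of elementary forms by open embeddings are elementary.

Fix a bundle metric on 2-forms and a point $p\in M$. The point $p$, and the isotopy in Lemma 3, are needed only for the supplements.

**Lemma 1.** *Every 2-form $\omega$ is a finite sum of elementary forms.*

*Proof.* Take an embedding $(x_1,\dots,x_N):M\to\mathbb R^N$. For each set $I$ of $2n$ indices, let $U_I$ be the open set where the $dx_i$, $i\in I$, form a coframe. These finitely many sets cover $M$. On $U_I$ write
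$$\omega=\sum_{i\in I}dx_i\wedge\beta_{I,i}.\tag{1}$$
If $(\chi_I)$ is a partition of unity with $\operatorname{supp}\chi_I\subset U_I$, then $\omega=\sum_{I}\sum_{i\in I}dx_i\wedge(\chi_I\beta_{I,i})$. ∎

**Lemma 2 (sawtooth).** *Let $dx\wedge\beta$ be elementary and let $\varepsilon:M\to(0,\infty)$ be continuous. There are a slit set $S$ with $p\notin S$ and a smooth 1-form $\gamma$ on $M\setminus S$ such that*
$$|d\gamma-dx\wedge\beta|<\varepsilon\quad\text{on }M\setminus S.$$

*Proof.* Cover $\operatorname{supp}\beta$ by the interiors of a locally finite family $B_1,B_2,\dots$, where each $B_j$ is a closed ball in a chart whose first coordinate is $x$. Use a partition of unity to write $\beta=\sum_j\beta_j$ with $\operatorname{supp}\beta_j\subset B_j$. Since $B_j$ is compact, there is a rational $\delta_j>0$ with
$$\delta_j|d\beta_j|<2^{-j}\varepsilon\quad\text{on }M.$$

Choose reals $c_j$ so that $x(p),c_1,c_2,\dots$ are distinct modulo $\mathbb Q$. The sets $L_j=c_j+\delta_j\mathbb Z$ are then pairwise disjoint and miss $x(p)$. Put
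$$S=\bigcup_j\ \bigcup_{\ell\in L_j}\ B_j\cap\{x=\ell\}.$$
Each nonempty set in this union is a slit. These slits are disjoint because they lie on different levels of $x$. They form a locally finite family because each $j$ contributes finitely many. So $S$ is a slit set, and $p\notin S$.

Define
$$s_j=x-c_j-\delta_j\Big\lfloor\frac{x-c_j}{\delta_j}\Big\rfloor,\qquad \gamma=\sum_j s_j\beta_j .$$
We have $0\le s_j<\delta_j$. Near each point of $B_j\setminus S$ the function $s_j$ is smooth, with $ds_j=dx$. Outside $B_j$ the form $\beta_j$ vanishes. Hence $\gamma$ is smooth on $M\setminus S$, and there
$$|d\gamma-dx\wedge\beta|=\Big|\sum_j s_j\,d\beta_j\Big|<\varepsilon.\qquad∎$$

**Lemma 3 (avoiding slits).** *Let $S$ be a slit set with $p\notin S$. There is an open embedding $e:M\to M\setminus S$. It is joined to the identity by a smooth family of open embeddings $e_\tau:M\to M$, $0\le\tau\le1$, all fixing $p$.*

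*Proof.* We start with two observations.

(i) *A connected open set $V$ stays connected when a slit set contained in it is removed.* Each slit $C$ has an open neighbourhood $U\subset V$ that is convex in its chart and misses the other slits. The set $U\setminus C$ is connected, since $\dim M\ge2$. A separation of the complement of the slits would therefore extend to a separation of $V$, by assigning each $C$ to the side containing $U\setminus C$.

(ii) *A slit $C$ in a connected open set $W$ can be moved into any nonempty open set $O\subset W$ by an isotopy compactly supported in $W$.* Choose $c\in C$ and such an isotopy whose final map $h$ takes $c$ into $O$. Precede it by the flow of a cut-off radial vector field that shrinks $C$ into the neighbourhood $h^{-1}(O)$ of $c$.

Now exhaust $M$ by compact sets $K_0=\{p\},K_1,K_2,\dots$ such that $K_i\subset\operatorname{int}K_{i+1}$ and no component of $M\setminus K_i$ is relatively compact. To obtain $K_{i+1}$, take a large regular sublevel set of a proper function $M\to[0,\infty)$. Its complement has finitely many components, and we add to it those that are relatively compact.

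We construct diffeomorphisms $\varphi_i$ of $M$, starting with $\varphi_0=\mathrm{id}$, such that
$$\varphi_i(K_i)\cap S=\emptyset,\qquad \varphi_{i+1}=\varphi_i\ \text{ on }K_i .$$
Suppose $\varphi_i$ is given. The slits of $\varphi_i^{-1}(S)$ miss $K_i$, and only finitely many meet $K_{i+1}$. Let $C$ be one of these, and let $V$ be the component of $M\setminus K_i$ containing it. Let $W$ be $V$ minus all the other slits.

By (i), $W$ is connected. Also $W\setminus K_{i+1}\neq\emptyset$, because $V$ is not relatively compact and slit sets are nowhere dense. By (ii), we can move $C$ off $K_{i+1}$ while fixing $K_i$ and all the other slits. After finitely many such moves we have a diffeomorphism $\psi_i$, isotopic to the identity relative to $K_i$, that moves $\varphi_i^{-1}(S)$ off $K_{i+1}$. Set $\varphi_{i+1}=\varphi_i\circ\psi_i^{-1}$.

Define $e=\varphi_i$ on $K_i$. This is an injective local diffeomorphism whose image misses $S$.

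To obtain $e_\tau$, run the isotopy from $\varphi_i$ to $\varphi_{i+1}$ during $[1-2^{-i},1-2^{-i-1}]$, keeping it stationary near the endpoints, and put $e_1=e$. On $K_i$ this family is constant for $\tau\ge1-2^{-i}$, so it is smooth at $\tau=1$ as well. ∎

**Proposition 4** (Gromov). *If $M$ has a nondegenerate 2-form, then it has an exact symplectic form.*

*Proof.* By Lemma 1, $M$ has a nondegenerate form
$$\omega=d\alpha+\eta_1+\dots+\eta_k\tag{2}$$
with each $\eta_i$ elementary. Initially $\alpha=0$. It suffices to show that if $k>0$, then $k$ can be lowered by one.

Nondegeneracy is an open condition. So there is a continuous $\varepsilon>0$ such that, at each point, every 2-covector within $\varepsilon$ of $\omega$ is nondegenerate. Apply Lemma 2 to $\eta_k$ and $\varepsilon$. The form
$$\omega'=d(\alpha+\gamma)+\eta_1+\dots+\eta_{k-1}$$
is nondegenerate on $M\setminus S$. With $e$ from Lemma 3,
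$$e^*\omega'=d\big(e^*(\alpha+\gamma)\big)+e^*\eta_1+\dots+e^*\eta_{k-1}$$
is nondegenerate on all of $M$. It has the shape (2) with $k-1$ elementary terms. ∎

## 3. Proof of Theorem A

Fix a Riemannian metric on $M$. In direct sums, $\mathbb R$ and $\mathbb C$ denote trivial bundles.

### Sufficiency

An almost complex structure on $M\times\mathbb C$ restricts to a complex structure $J$ on the bundle $TM\oplus\mathbb R\oplus\mathbb R$ over $M$. Let $\xi$ span the last summand. The quotient by the complex line $\langle\xi,J\xi\rangle$ is a complex bundle $E$. As a real bundle,
$$E=(TM\oplus\mathbb R)/\langle u\rangle,$$
where $u=(v,a)$ is the image of $J\xi$, normalized to length one.

Choose a vector field $v'$ transverse to the zero section with $|v'-v|<1$. Its zero set $S$ is closed and discrete, so it is a slit set. The section $(v',a)$ has positive inner product with $u$. Let $u'$ be its normalization. Then $u'^\perp$ is complementary to $u$, so $E\cong u'^\perp$.

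Put $u_0=(0,1)$. Off $S$ we have $u'\ne u_0$, and the reflection in $(u'-u_0)^\perp$ exchanges $u'$ and $u_0$. It therefore maps $u'^\perp$ onto $u_0^\perp=TM$. Thus $M\setminus S$ is almost complex, and so it has a nondegenerate 2-form.

Pull this form back to $M$ using Lemma 3, with any $p\notin S$. By Proposition 4, $M$ has an exact symplectic form. Its inverse is $b$-symplectic.

### Necessity

For a hypersurface $Z$ that is closed as a subset of $M$, the *$b$-tangent bundle* ${}^bTM$ is the bundle whose sections are the vector fields tangent to $Z$. In coordinates $(t,y_2,\dots,y_{2n})$ with $Z=\{t=0\}$, it has the frame $t\partial_t,\partial_{y_2},\dots,\partial_{y_{2n}}$ and the dual frame $dt/t,dy_2,\dots,dy_{2n}$. The natural map $\rho:{}^bTM\to TM$ is an isomorphism off $Z$. On $Z$ its kernel is spanned by $t\partial_t$.

Let $\pi$ be $b$-symplectic and put $Z=Z(\pi)$. We recall why ${}^bTM$ is a symplectic bundle (cf. [GMP]). Local Hamiltonian flows preserve $\pi$, and hence $Z$. So each bracket $\{y_i,t\}$ vanishes on $Z$ and is divisible by $t$. This says that $\pi$ is a section of $\wedge^2({}^bTM)$. By transversality, $\wedge^n\pi$ is a nowhere zero multiple of $t\partial_t\wedge\partial_{y_2}\wedge\dots\wedge\partial_{y_{2n}}$, so this section is nondegenerate. Hence ${}^bTM$ admits a complex structure.

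Since $M$ is orientable, we can pair $\wedge^n\pi$ with a volume form. This gives a function $f$ that vanishes exactly on $Z$, and transversally. Then $\theta=df/f$ is a smooth section of $({}^bTM)^*$, with $\theta(t\partial_t)=1$ on $Z$. Define
$$\Phi:{}^bTM\oplus\mathbb R\to TM\oplus\mathbb R,\qquad \Phi(w,a)=\big(\rho w+a\nabla f,\ af-\theta(w)\big).$$
If $\Phi(w,a)=0$, then
$$-a|\nabla f|^2=df(\rho w)=f\,\theta(w)=af^2 .$$
As $f^2+|\nabla f|^2>0$, we get $a=0$. Then $\rho w=0$ and $\theta(w)=0$, which forces $w=0$. So $\Phi$ is an isomorphism.

Therefore $TM\oplus\mathbb C\cong{}^bTM\oplus\mathbb C$ admits a complex structure, and so does its pullback $T(M\times\mathbb C)$. This proves Theorem A. ∎

## 4. The supplements

### Proof of Supplement 1

Section 3 produced an exact symplectic form. Let $\pi$ be its inverse. We create a singular locus using one more slit, shaped like a cup.

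Take Darboux coordinates $(x,y,z)$, with $z\in\mathbb R^{2n-2}$, in which $\pi=\partial_x\wedge\partial_y+\pi_z$. Here $\pi_z$ is a constant nondegenerate bivector in the $z$ variables. Write $q=y^2+|z|^2$ and $P_a=\{q\le x\le a\}$. Choose $r>0$ so small that the chart contains $P_{3r}$. The cup
$$C=\{x=q\le3r\}$$
is a slit, as the coordinates $(x-q,y,z)$ show.

Choose a smooth function $g:\mathbb R\to\mathbb R$ that equals $1$ on $[2r,\infty)$ and whose only zero is a simple zero at $r$. Define
$$\pi'=\begin{cases}g(x)\,\partial_x\wedge\partial_y+\pi_z&\text{on }\operatorname{int}P_{3r},\\ \pi&\text{on }M\setminus(C\cup P_{2r}).\end{cases}$$
These two open sets cover $M\setminus C$. On their intersection $x>2r$, so the definitions agree.

The first expression is Poisson, being a product of Poisson structures. Its top power is $g(x)\wedge^n\pi$, that is, $\wedge^n\pi$ multiplied by the function $g(x)$. So $\pi'$ is $b$-symplectic on $M\setminus C$, and it is singular at $p=(r,0,0)$. Lemma 3 gives an open embedding $e:M\to M\setminus C$ fixing $p$. Then $e^*\pi'$ is $b$-symplectic on $M$ and singular at $p$.

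If $M$ has boundary, do this in the interior. Then pull back by a collar embedding $M\to\operatorname{int}M$ that fixes $p$. ∎

### Proof of Supplement 2

A bivector $\pi$ is *$b$-serious* if $\wedge^n\pi$ is transverse to the zero section and $\pi$ is a section of $\wedge^2({}^bTM)$ for $Z=Z(\pi)$. Sections of $\wedge^k({}^bTM)^*$ are called *$b$-forms*. The local frame in Section 3 shows that the $b$-serious bivectors with singular locus $Z$ are exactly the inverses of the nondegenerate $b$-forms of degree two on $(M,Z)$.

The operator $d$ preserves $b$-forms, since the coframe $dt/t,dy_2,\dots,dy_{2n}$ is closed and ordinary forms are $b$-forms. An open embedding $e$ pulls $b$-forms for $Z$ back to $b$-forms for $e^{-1}(Z)$.

We repeat Section 2 with $b$-forms in place of forms, measured in any bundle metric. The functions $x$ remain ordinary smooth functions. Lemma 2 uses only the Leibniz rule and is unchanged. Lemma 3 does not involve forms.

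In Lemma 1, only (1) needs to be checked near $Z$. Every product of two distinct members of the coframe contains some $dy_l$. So locally $\omega=\sum_l dy_l\wedge\theta_l$ with $b$-forms $\theta_l$. On $U_I$, each $dy_l$ is a smooth combination of the $dx_i$, $i\in I$. This gives (1) locally, and a partition of unity gives it on all of $U_I$.

Now run the proof of Proposition 4 starting from $\omega=\pi_0^{-1}$. Choose $p\in Z(\pi_0)$ if this set is nonempty. Each step replaces $\omega$ by $e^*\omega'$, and these two forms are joined by the successive paths
$$e_\tau^*\omega\qquad\text{and}\qquad e^*\big((1-\tau)\omega+\tau\omega'\big),\qquad 0\le\tau\le1 .$$
The inverses along the first path are the pullbacks $e_\tau^*(\omega^{-1})$ of a $b$-serious bivector. The second path consists of $b$-forms for the fixed hypersurface $e^{-1}(Z)$, and they are nondegenerate by the choice of $\varepsilon$. So both paths give smooth homotopies of $b$-serious bivectors. Since every $e_\tau$ fixes $p$, this point stays in the singular locus if it starts there.

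After finitely many steps we reach an exact nondegenerate $b$-form. Its inverse $\pi_1$ satisfies $[\pi_1,\pi_1]=0$ off the singular locus, and hence everywhere by continuity.

If $M$ has boundary, extend $Z$ and $\omega$ over an external open collar, thin enough that $\omega$ stays nondegenerate. Apply the argument to the enlarged manifold and restrict the homotopy to $M$. ∎
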